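# A short proof that generic neutral quadratic germs and Arnold maps have trivial centralisers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila, Cheraghi and Eliad proved that the germ $e^{2\pi i\alpha}z+z^2$ commutes only with its own iterates, for every rational $\alpha$ and for a dense set of irrational $\alpha$. They proved analogous results for the Arnold family. We give a short proof of all these results that uses neither Fatou coordinates nor horn maps.

## 1. Introduction

Let $Q_\alpha(z)=e^{2\pi i\alpha}z+z^2$ for $\alpha\in\mathbb R$. Its *centraliser* is the group of invertible holomorphic germs $(\mathbb C,0)\to(\mathbb C,0)$ that commute with it. The centraliser of an analytic circle diffeomorphism is taken in the group of orientation-preserving analytic diffeomorphisms of $\mathbb R/\mathbb Z$. In both cases the centraliser of $f$ is *trivial* if it consists of the iterates $f^k$, $k\in\mathbb Z$.

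**Theorem A.** *The centraliser of $Q_\alpha$ is trivial*

1. *for every rational $\alpha$;*
2. *for a residual, and hence dense, set of irrational $\alpha$.*

**Theorem B.** *Fix $0<b<1/(2\pi)$ and let $S_a(x)=x+a+b\sin 2\pi x$ for $a\in\mathbb R$.*

1. *If $S_a$ has a periodic point of multiplier $1$ on $\mathbb R/\mathbb Z$, its centraliser is trivial.*
2. *For a residual set of irrational $\theta$, there is $a$ such that $S_a$ has rotation number $\theta$ and trivial centraliser.*

### Previous work

Both theorems are due to Avila, Cheraghi and Eliad [ACE], who state the second parts for dense sets. They gave the first analytic examples with irrational rotation number and trivial centraliser. Non-linearisability is not enough for this: Pérez-Marco [PM] constructed non-linearisable maps with uncountable centralisers.

The only earlier proof I know is that of [ACE]. For rational $\alpha$, it finds the leading terms of a commuting germ and shows that, after normalisation, the germ is the same translation in attracting and repelling Fatou coordinates. It then extends the horn map and uses its critical points and values to show that the translation is by an integer. Extended horn maps had been used similarly for conjugacies between parabolic germs; see [LM]. Irrational parameters are reached by an inductive perturbation scheme that tracks the multipliers of commuting germs.

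### What is new

The contribution is the proof. Let $F$ be an iterate of $Q_{p/q}$ tangent to the identity. We combine two observations.

* A germ commuting with $F$ can be singular only on the critical orbit.
* The germs $F^{-N}$ have singularities arbitrarily close to $0$.

If $g$ commutes with $F$, so does $F^{-N}\circ g^{-1}$. Hence $g$ maps a point of the critical orbit to a point of the critical orbit, and the identity theorem shows that $g$ is an iterate.

This replaces the Fatou coordinates and their asymptotics, the horn map and its critical points, the count of petals, and the normalisation of $g$. For irrational parameters we keep the idea of [ACE] of exhausting the germs by compact classes. Their inductive scheme is replaced by a short lemma showing that a certain set of parameters is a $G_\delta$.

Continuing a germ by means of its functional equation is an old device. It appears in work on commuting maps and fractional iterates [Fa, Ba, Sz], and in [LM]. No result of those papers or of [ACE] is used below. Sections 2 and 3 prove Theorem A, and Section 4 applies the same lemmas to prove Theorem B.

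### Classical facts used

Write $D_r=\{|z|<r\}$. For a non-constant entire function $F$, let $\operatorname{sing}F$ be its set of critical values and finite asymptotic values. A polynomial has no finite asymptotic values.

**(K)** (Koebe, Hurwitz; see [Co, §14.7].) Let $g_n$ be univalent on a domain $\Omega$. Suppose that $g_n(z_n)$ and $g_n'(z_n)$ are bounded, for some points $z_n$ in a compact subset of $\Omega$. Then a subsequence converges locally uniformly, to a univalent or constant function.

**(C)** If a simply connected domain $\Delta$ avoids $\operatorname{sing}F$, every local inverse of $F$ at a point of $\Delta$ extends univalently to $\Delta$.

In the next two facts, $F\ne\mathrm{id}$ is entire, $F(x_0)=x_0$ and $F'(x_0)=1$.

**(L)** (Repelling petals; [Mi, §10].) Every neighbourhood of $x_0$ contains a non-empty open set $R$ that the local inverse $F^{-1}$ at $x_0$ maps into itself, with $F^{-n}\to x_0$ locally uniformly on $R$.

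**(F)** (Fatou; [Mi, Theorem 10.15] for polynomials, [Be, §4.3] in general.) Some $v\in\operatorname{sing}F$ satisfies $F^n(v)\to x_0$ and $F^n(v)\ne x_0$ for all $n$.

## 2. Parabolic points

In this section $F$ is an entire function with
$$F(z)=z+Az^d+O(z^{d+1}),\qquad A\neq0,\quad d\ge2,$$
and $P\subset\mathbb C$ is a **countable closed** set such that
$$\operatorname{sing}F\subset P,\qquad F(P)\subset P.$$
Negative iterates refer to the local inverse of $F$ that fixes $0$.

**Lemma 1.** *For each $r>0$, only finitely many of the germs $F^n$, $n\in\mathbb Z$, extend univalently to $D_r$. The radius of convergence of $F^{-N}$ at $0$ tends to $0$ as $N\to+\infty$.*

*Proof.* We have $F^n(z)=z+nAz^d+O(z^{d+1})$ for all $n\in\mathbb Z$. By (K), the coefficient $nA$ is bounded over those $n$ for which $F^n$ is univalent on $D_r$. This proves the first statement.

If $F^{-N}$ is holomorphic on $D_r$, then $F^N\circ F^{-N}=\mathrm{id}$ there by the identity theorem. So $F^{-N}$ is univalent on $D_r$, and the second statement follows from the first. ∎

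**Lemma 2.** *Let $h$ be holomorphic on a domain $V\ni0$, with $h(0)=0$ and $h\circ F=F\circ h$ near $0$. Then $h$ continues analytically along every path $\gamma$ in $\mathbb C\setminus P$ that starts in $V$.*

*Proof.* Choose a disc about $0$ in $V$ on which $h=F\circ h\circ F^{-1}$, and a set $R$ as in (L) inside it. By induction,
$$h=F^n\circ h\circ F^{-n}\quad\text{on }R,\qquad n\ge0. \tag{1}$$
Since $P$ is countable, $V\setminus P$ is path connected and meets $R$. After prefixing $\gamma$ with a path in $V\setminus P$, we may assume that it starts in $R$.

Cover $\gamma$ by a chain of open discs $\Delta_0,\dots,\Delta_s$ in $\mathbb C\setminus P$, with $\Delta_0\subset R$. The preimage under $F$ of a set avoiding $P$ also avoids $P$. Applying (C) repeatedly, we can therefore continue $F^{-n}|_{\Delta_0}$ along the chain to univalent maps $\varphi_{n,i}\colon\Delta_i\to\mathbb C$.

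We claim that $\varphi_{n,i}\to0$ locally uniformly as $n\to\infty$. For $i=0$ this is (L). If it holds for $i-1$, then $\varphi_{n,i}$ and $\varphi_{n,i}'$ tend to $0$ on $\Delta_{i-1}\cap\Delta_i$. By (K) the sequence is normal on $\Delta_i$, and by the identity theorem its only limit function is $0$. This proves the claim.

So for large $n$, the continuation of $F^{-n}$ along $\gamma$ takes all its values in $V$. As $F^n$ is entire, the right side of (1) continues $h$ along $\gamma$. ∎

**Proposition 3.** *Let $g$ be an invertible germ fixing $0$ and commuting with $F$. Then there are points $x\in P\setminus\{0\}$, arbitrarily close to $0$, with $g(x)\in P$.*

*Proof.* Let $\rho$ be the radius of convergence of $F^{-N}$. By Lemma 1, we can choose $N$ so that $\rho$ is as small as we wish. In particular, we may assume that $g$ is univalent on $D_{2\rho}$. Like any power series, $F^{-N}$ has a singular point $x$ on its circle of convergence $|z|=\rho$.

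The map $h=F^{-N}\circ g^{-1}$ is holomorphic on $V=g(D_\rho)$ and commutes with $F$ near $0$. Suppose $g(x)\notin P$. Since $P$ is closed, the path $t\mapsto g(tx)$, $t_0\le t\le1$, avoids $P$ for some $t_0\in(0,1)$. By Lemma 2, $h$ continues along this path. Then $F^{-N}=h\circ g$ continues along the segment $[t_0x,x]$, contrary to the choice of $x$.

Hence $g(x)\in P$. The same argument with the identity in place of $g$ gives $x\in P$. ∎

**Proof of Theorem A(1).** Let $f=Q_{p/q}$ and $F=f^q$. Then $F'(0)=1$, and $F\ne\mathrm{id}$ because it has degree $2^q$. Let $c$ be the critical point of $f$, and put $c_n=f^n(c)$. The critical values of $F$ are $c_1,\dots,c_q$, so (F) gives $c_n\to0$ and $c_n\neq0$ for all $n$. We may therefore take
$$P=\{0,c_1,c_2,\dots\}.$$

Let $g$ be in the centraliser of $f$. Proposition 3 gives $g(c_l)=c_m$ for some $l$ and $m$, with $l$ as large as we wish. Take $l$ so large that all $c_n$ with $n\ge l$ lie in a disc on which $g\circ f=f\circ g$. Then $g(c_{l+n})=c_{m+n}$ for all $n\ge0$.

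Thus the germs $g\circ f^l$ and $f^m$ agree at $c_n$ for all large $n$. These points are non-zero and tend to $0$, so $g=f^{m-l}$. ∎

## 3. Irrational parameters

In the next lemma, $Y$ will be a compact class of maps, $Z$ will record which of them commute with the map of parameter $t$, and $T_k$ will record which is its $k$-th iterate.

**Lemma 4.** *Let $Y$ be a compact metrisable space and $\pi\colon\mathbb R\times Y\to\mathbb R$ the projection. Let $Z$ and $T_k$, $k\in\mathbb Z$, be closed subsets of $\mathbb R\times Y$. Suppose that the sets $E_k=\pi(T_k)$ satisfy*
$$E_{k+1}\subset E_k,\qquad E_{-k-1}\subset E_{-k}\qquad(k\ge0). \tag{2}$$
*Then the set $G$ of all $t\in\mathbb R$ with the following two properties is a $G_\delta$:*

* *(a) $t$ lies in only finitely many $E_k$;*
* *(b) every point $(t,g)\in Z$ lies in some $T_k$.*

*Proof.* Since $Y$ is compact, each $E_k$ is closed, so $O_N=\mathbb R\setminus(E_N\cup E_{-N})$ is open. The set
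$$X_N=\bigl(Z\cap\pi^{-1}(O_N)\bigr)\setminus\bigcup_{|k|<N}T_k$$
is the intersection of a closed and an open subset of $\mathbb R\times Y$. It is therefore a countable union of compact sets, and so is $\pi(X_N)$.

By (2), property (a) says that $t$ lies in some $O_N$. For $t\in O_N$, property (b) says that $t\notin\pi(X_N)$. Hence
$$G=\Bigl(\bigcup_{N\ge1}O_N\Bigr)\setminus\bigcup_{N\ge1}\pi(X_N),$$
which is a $G_\delta$. ∎

**Proof of Theorem A(2).** For $0<r<1$, let $Y_r$ be the set of univalent maps $g\colon D_r\to\mathbb C$ with $g(0)=0$ and $r\le|g'(0)|\le1/r$. By (K), it is compact for locally uniform convergence. In $\mathbb R\times Y_r$, put
$$Z=\{(\alpha,g): g\circ Q_\alpha=Q_\alpha\circ g\},\qquad T_k=\{(\alpha,g): g=Q_\alpha^k\},$$
where the equalities are between germs. These sets are closed, because the Taylor coefficients of each side are continuous in $(\alpha,g)$. Here $E_k$ is the set of $\alpha$ for which $Q_\alpha^k$ extends univalently to $D_r$.

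We check (2). Let $k\geq0$. If $Q_\alpha^{k+1}=Q_\alpha\circ Q_\alpha^k$ is injective on $D_r$, so is $Q_\alpha^k$. If $Q_\alpha^{-k-1}$ extends to $D_r$, so does $Q_\alpha^{-k}=Q_\alpha\circ Q_\alpha^{-k-1}$, and this extension is injective because $Q_\alpha^k$ is a left inverse.

Lemma 4 now gives a $G_\delta$ set $G_r$. Every rational $p/q$ satisfies (a), by (2) and Lemma 1 applied to $Q_{p/q}^q$. It satisfies (b) by Theorem A(1). So $G=\bigcap_{j\ge2}G_{1/j}$ is a $G_\delta$ containing $\mathbb Q$. By Baire's theorem, $G\setminus\mathbb Q$ is a dense $G_\delta$.

Every invertible germ fixing $0$ belongs to some $Y_{1/j}$. By (b), the centraliser of $Q_\alpha$ is therefore trivial for every $\alpha\in G$. ∎

## 4. The Arnold family

We regard $S=S_a$ also as an entire function. It commutes with $z\mapsto z+1$ and with complex conjugation. Its critical points solve $\cos2\pi z=-1/(2\pi b)$, so modulo $\mathbb Z$ they form one conjugate pair $c,\bar c$.

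The function $S$ has no finite asymptotic value. Indeed, $\operatorname{Re}S=n+a$ on each line $\operatorname{Re}z=n\in\mathbb Z$. So a path on which $S$ is bounded stays in a vertical strip, and in such a strip $S(z)\to\infty$ as $z\to\infty$.

By induction, the same holds for every $S^n$. If $S^{n+1}\to w\in\mathbb C$ along a path to infinity, the cluster set of $S^n$ along that path is a connected subset of $S^{-1}(w)\cup\{\infty\}$, hence a single point. Then $S^n$ or $S$ would have a finite asymptotic value.

**Proof of Theorem B(1).** Let $x_0\in\mathbb R$ have minimal period $q$ modulo $\mathbb Z$ and multiplier $1$. Choose $p\in\mathbb Z$ so that $F=S^q-p$ fixes $x_0$. Then $F'(x_0)=1$, and $F\neq\mathrm{id}$ because it has critical points.

Modulo $\mathbb Z$, the set $\operatorname{sing}F$ lies in the $S$-orbits of $c$ and $\bar c$. By (F), it contains a point $v$ with
$$u_n:=F^n(v)\to x_0,\qquad u_n\neq x_0.$$
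By symmetry, *both* critical orbits of $S$ converge in $\mathbb C/\mathbb Z$ to the cycle of $x_0$. This applies to any cycle of multiplier $1$ on the circle, so there is only one such cycle.

An element of the centraliser must therefore preserve this cycle. After composing it with an iterate of $S$, we may assume that it has a lift $g$ with $g(x_0)=x_0$. The difference $g\circ F-F\circ g$ is a constant integer and vanishes at $x_0$, so $g$ commutes with $F$.

Put
$$P=\{S^n(w)+k:\ w\in\{c,\bar c,x_0\},\ n\ge0,\ k\in\mathbb Z\}.$$
This set is countable and closed, contains $\operatorname{sing}F$, and satisfies $F(P)\subset P$. Modulo $\mathbb Z$ and up to finitely many points, it consists of the sequences $S^i(u_n)$ and $S^i(\bar u_n)$, $0\le i<q$, and their $q$ distinct limits $S^i(x_0)$. So the only points of $P\setminus\{x_0\}$ near $x_0$ are the $u_n$ and $\bar u_n$ with $n$ large.

Apply Proposition 3 at $x_0$, and use $g(\bar z)=\overline{g(z)}$. We get $g(u_l)\in\{u_m,\bar u_m\}$, with $l$ and $m$ as large as we wish. Both $F$ and $g$ are real with positive derivative at $x_0$, so near $x_0$ they preserve the sign ($+$, $-$ or $0$) of $\operatorname{Im}z$. The imaginary parts of $g(u_l)$, $u_l$ and $u_m$ thus have the same sign, and hence $g(u_l)=u_m$.

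As before, $g\circ F^l$ and $F^m$ agree at $u_n$ for all large $n$. So $g=F^{m-l}$ near $x_0$, and on all of $\mathbb R$ by analyticity. ∎

**Proof of Theorem B(2).** Let $Y_r$ be the set of orientation-preserving analytic circle diffeomorphisms whose lifts extend univalently to the strip $|\operatorname{Im}z|<r$. Give it the uniform metric on the circle. Every orientation-preserving analytic diffeomorphism lies in $Y_r$ for small $r$, since its lift $g$ has $\operatorname{Re}g'>0$ on a thin strip.

The space $Y_r$ is compact. Given a sequence in it, take lifts with $g_n(0)\in[0,1]$. By the mean value theorem, $g_n'(z_n)=1$ for some $z_n\in[0,1]$, so (K) applies. A limit $g$ is real on $\mathbb R$ and satisfies $g(z+1)=g(z)+1$. It is therefore univalent and lifts an element of $Y_r$.

Define closed sets $Z$ and $T_k$ as in Section 3, with the circle map $S_a$ in place of $Q_\alpha$. Since $S_a$ is entire, the proof of (2) is unchanged, with the strip in place of $D_r$. Call $a$ *parabolic* if it satisfies the hypothesis of B(1). A parabolic parameter satisfies (a) by Lemma 1 and (2), and satisfies (b) by B(1). Intersecting over $r=1/j$, Lemma 4 gives a $G_\delta$ set $G$ that contains all parabolic parameters, such that $S_a$ has trivial centraliser for every $a\in G$.

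It remains to pass from parameters to rotation numbers. The rotation number $\tau(a)\in\mathbb R$ of the lift $S_a$ is continuous and non-decreasing in $a$, and $\tau(a+1)=\tau(a)+1$. Let $K$ be the closed set of points at which $\tau$ is not locally constant. For each $\theta\in\mathbb R$, the point $\max\tau^{-1}(\theta)$ lies in $K$, so $\tau(K)=\mathbb R$.

If $a\in K$ and $\tau(a)$ is rational, then $S_a$ has a periodic point on the circle. Its multiplier is $1$, since otherwise it would persist and $\tau$ would be constant near $a$. Hence $a\in G$.

So $\tau(K\setminus G)$ is a countable union of compact sets and contains no rational number. It is therefore meagre. Every irrational $\theta$ outside it equals $\tau(a)$ for some $a\in G$. ∎

## References

[ACE] A. Avila, D. Cheraghi and A. Eliad, *Analytic maps of parabolic and elliptic type with trivial centralisers*, Ann. Inst. H. Poincaré Anal. Non Linéaire **39** (2022), 885–903; arXiv:2003.13336.

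[Ba] I. N. Baker, *Fractional iteration near a fixpoint of multiplier 1*, J. Austral. Math. Soc. **4** (1964), 143–148.

[Be] W. Bergweiler, *Iteration of meromorphic functions*, Bull. Amer. Math. Soc. **29** (1993), 151–188.

[Co] J. B. Conway, *Functions of One Complex Variable II*, Springer, 1995.

[Fa] P. Fatou, *Sur l'itération analytique et les substitutions permutables*, J. Math. Pures Appl. (9) **2** (1923), 343–384; **3** (1924), 1–49.

[LM] L. Lomonaco and S. Mukherjee, *A rigidity result for some parabolic germs*, arXiv:1609.09465.

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[PM] R. Pérez-Marco, *Nonlinearizable holomorphic dynamics having an uncountable number of symmetries*, Invent. Math. **119** (1995), 67–127.

[Sz] G. Szekeres, *Fractional iteration of entire and rational functions*, J. Austral. Math. Soc. **4** (1964), 129–142.
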